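\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tE}{\mathsf E}
\newcommand{\tC}{\mathsf C}
\newcommand{\tS}{\mathsf S}
\newcommand{\e}{\mathbf e}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}[theo]

\title{The monoid of quadratic functions and orthogonal summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present the monoid of nondegenerate quadratic functions on finite abelian groups, with no homogeneity assumption, as a monoid of tables subject to explicit local conditions. The same theorem covers linkings and quadratic forms with a marked element. We count the isomorphism classes on any given group and recognize orthogonal summands by an algorithm that is polynomial, for each prime, in the length of the tables. This answers two questions of Deloup. The classification extends to quadratic functions taken modulo multiples of linear ones.

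As applications, we list the $Y^c$-equivalence classes of closed $\mathrm{Spin}^c$ $3$-manifolds and the homeomorphism types of closed $2$-connected $7$-manifolds, and we give a closed formula for the inertia groups of the latter.

\medskip\noindent\textbf{R\'esum\'e.} Nous d\'ecrivons par des tableaux admissibles le mono\"{\i}de des fonctions quadratiques, homog\`enes ou non, sur les groupes ab\'eliens finis. Nous en d\'eduisons le nombre de classes sur un groupe donn\'e, un algorithme de reconnaissance des facteurs orthogonaux et le groupe d'inertie de toute vari\'et\'e ferm\'ee $2$-connexe de dimension $7$.
\end{abstract}

\section{Introduction}

A \emph{linking} is a nondegenerate symmetric bilinear pairing $b\colon G\times G\to\Q/\Z$ on a finite abelian group. A \emph{quadratic function} is a map $q\colon G\to\Q/\Z$ for which $b(x,y)=q(x+y)-q(x)-q(y)$ is a linking. Its \emph{defect} is the element $c\in 2G$ given by $q(x)-q(-x)=b(c,x)$. When $c=0$ we have $q(nx)=n^2q(x)$, and $q$ is called a \emph{quadratic form}. Spin structures on $3$-manifolds give forms. Arbitrary quadratic functions come from $\mathrm{Spin}^c$ structures \cite{DM2} and from $2$-connected $7$-manifolds \cite{Cr,CN}.

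The classification of linkings goes back to Minkowski, Seifert and Burger, and was completed by Wall \cite{Wa} and by Kawauchi and Kojima \cite{KK}. Normal forms are given in \cite{MM}. Deloup \cite[Th.~2 and 5]{De} determined which tables of ranks and Gauss sums actually occur, for linkings and for quadratic forms. This presents the two monoids combinatorially and gives a test for orthogonal summands. He asked for an extension to quadratic functions \cite[Question~4]{De}, and for the number of classes with given ranks \cite[Question~1]{De}.

For $c\neq0$, earlier work concerns the uniqueness side of the problem. Deloup and Massuyeau \cite[Th.~4.1]{DM1} showed that $q$ is determined by the triple $(G,b,c)$ and one Gauss sum. Chapter~3 of Deloup's manuscript \cite{Bk} classifies pointed linkings and pointed quadratic functions by means of Gauss sums. For vectors in $2$-adic lattices, complete invariants are due to James \cite{Ja}. To our knowledge, the set of values taken by such invariants on quadratic functions has not been determined. We determine it here (Theorems \ref{th:odd} and \ref{th:main}).

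The element $c$ defines a path with steps $\pm1$. Besides the levels at which the usual Gauss sums are nonzero, certain peaks of this path carry a Gauss sum of their own. Once these are entered in the table, all constraints involve at most three consecutive columns, apart from a parity condition on the ranks.

We then drop the assumption that the Chern class, or the spin characteristic class, is torsion. Algebraically, $q$ is then known only up to multiples of linear functions. The classes turn out to be admissible tables modulo a one-parameter group of translations. The stabilizer of a table gives the inertia group of the corresponding $7$-manifold. Crowley and Nordstr\"om \cite[Th.~1.10]{CN} expressed this group through an integer $r\in\{0,1,2\}$, and noted that they had no closed formula for $r$.

\medskip\noindent\textbf{Plan of the paper.} \S\ref{s:comb} defines the tables, characterizes the admissible ones and counts them (Theorems \ref{th:odd}--\ref{th:count}). \S\ref{s:summand} treats orthogonal summands (Theorem \ref{th:summand}), and \S\ref{s:mod} treats functions modulo an integer (Theorem \ref{th:mod}). \S\ref{s:app} gives the topological applications. The algebraic proofs are gathered in \S\ref{s:proofs}, and \S\ref{s:questions} lists some questions.

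\section{A combinatorial presentation of the monoid of quadratic functions}\label{s:comb}

\subsection{The system of invariants}

We treat three kinds of \emph{objects} together:
\begin{itemize}
\item kind $\tC$: a quadratic function $(G,q)$, with $c$ its defect;
\item kind $\tE$: a quadratic form $(G,q)$ with an arbitrary marked element $c\in G$;
\item kind $\tS$: a linking $(G,b)$ with an arbitrary marked element $c\in G$.
\end{itemize}
Classifying kind $\tE$ amounts to describing the orbits of the orthogonal group of a finite quadratic form. Each kind forms a monoid under orthogonal sum. Objects split uniquely into primary parts, so we let $G$ be a $p$-group. For odd $p$ the three kinds are equivalent, because a quadratic function satisfies $2q(x)=b(x,x)+b(c,x)$.

We identify the $p$-part of $\Q/\Z$ with $\Q_p/\Z_p$, put $\e(x)=\exp(2\pi i x)$, and write $G[n]$ for the $n$-torsion of $G$. Integers $m\ge0$ are called \emph{levels}. Let $\rho_m$ be the number of cyclic factors of $G$ of order $p^m$, with $\rho_0=0$. Let $p^{\omega_m}$ be the order of $c$ in $G/p^mG$. Choose $y$ with $p^{\omega_m}c=p^my$, and put
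\[
\beta_m=p^m\,b(y,y)\in\Q_p/\Z_p .
\]
This does not depend on $y$. We have $\omega_0=0$ and $\omega_{m+1}-\omega_m\in\{0,1\}$, so
\[
w_m=2\omega_m-m
\]
is a path with steps $\pm1$. A \emph{peak} is a level $m\ge1$ with $w_{m-1}<w_m>w_{m+1}$. A \emph{valley} is a level $m$ with $w_m<w_{m+1}$ and either $m=0$ or $w_{m-1}>w_m$.

For odd $p$, write $G$ as an orthogonal sum of free $\Z/p^m$-modules $G_m$. The Legendre symbol $\varepsilon_m$ of $\det(p^mb|_{G_m})$ is an invariant \cite{Wa}. It equals $1$ if $\rho_m=0$. The \emph{table} of the object is $(\rho_m,\omega_m,\beta_m,\varepsilon_m)_{m\ge0}$.

For $p=2$ and $m\ge1$, put
\[
q_m(x)=2^{m-1}b(x,x),\qquad g_m(s)=\sum_{x\in G}\e\bigl(q_m(x)+s\,b(c,x)\bigr)\quad(s\in\Z_2).
\]
For a nonzero Gauss sum $g$, define $\arg g\in\Q_2/8\Z_2$ by $g=|g|\,\e(\frac18\arg g)$. Each level $m\ge1$ gets a \emph{type} $\theta_m$ and a signature $\sigma_m$.
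\begin{itemize}
\item It is \emph{even} ($\tE$) if $q_m$ vanishes on $G[2^m]$. We put $\sigma_m=\arg g_m(0)$, and refine $\beta_m$ to the well-defined element $2q_m(y)\in\Q_2/2\Z_2$.
\item It is \emph{characteristic} ($\tC$) if it is not even, $\omega_m\ge1$ and $g_m(2^{\omega_m-1})\ne0$. We put $\sigma_m=\arg g_m(2^{\omega_m-1})$.
\item It is \emph{singular} ($\tS$) otherwise. We put $\sigma_m=\infty$.
\end{itemize}
The type $\theta_0$ is the kind of the object. For kinds $\tE$ and $\tC$ we put $\sigma_0=\arg\sum_x\e(q(x))$, and for kind $\tS$ we put $\sigma_0=\infty$. For kind $\tE$ we refine $\beta_0$ to $2q(c)\in\Q_2/2\Z_2$. Even and characteristic levels are called \emph{regular}. The \emph{table} of the object is $(\rho_m,\omega_m,\beta_m,\theta_m,\sigma_m)_{m\ge0}$. We write $T(Q)$ for the table of an object $Q$.

\begin{prop}\label{p:complete}
Objects with the same table are isomorphic.
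\end{prop}

The principle that Gauss sums give complete invariants is that of \cite{KK,DM1,Bk}. We include a proof for our particular system in \S\ref{ss:complete}.

\subsection{The monoid of tables}

An abstract \emph{table} is a sequence of columns with entries in the sets above, subject to the following conventions.
\begin{itemize}
\item $\rho_0=\omega_0=0$ and $\omega_{m+1}-\omega_m\in\{0,1\}$.
\item A characteristic level is either a peak, or the level $0$ with $\omega_1=0$. In particular two characteristic levels are never adjacent.
\item For large $m$, $\omega_m$ is constant and the column is \emph{trivial}: $\rho_m=\beta_m=0$, and $\varepsilon_m=1$ or $(\theta_m,\sigma_m)=(\tE,0)$.
\end{itemize}
A table is \emph{admissible} if it is the table of an object.

The \emph{sum} of two tables $T',T''$ of the same kind is given by
\[
\rho_m=\rho_m'+\rho_m'',\quad \omega_m=\max(\omega_m',\omega_m''),\quad
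\beta_m=p^{w_m-w_m'}\beta_m'+p^{w_m-w_m''}\beta_m'',\quad \varepsilon_m=\varepsilon_m'\varepsilon_m''.
\]
For $p=2$, the level $m$ is even in the sum if it is even in both tables, and then $\sigma_m=\sigma'_m+\sigma''_m$. It is characteristic in the sum if each of the two tables is in one of the following situations, written here for $T'$:
\begin{itemize}
\item $\theta'_m=\tC$ and $\omega'_m=\omega_m$, with contribution $\sigma'_m$;
\item $\theta'_m=\tE$ and $\omega'_m<\omega_m$, with contribution $\sigma'_m-2^{w_m-w'_m}\beta'_m$.
\end{itemize}
Then $\sigma_m$ is the sum of the two contributions. In all other cases $m$ is singular. We shall see that $T(Q'\oplus Q'')=T(Q')+T(Q'')$.

One condition is common to all primes.
\begin{enumerate}
\item[(0)] $\beta_m=p\beta_{m+1}$ if $w_m>w_{m+1}$, and $\beta_m=p\beta_{m-1}$ if $w_{m-1}<w_m<w_{m+1}$. At each peak, $n_m:=p\beta_{m-1}-p\beta_{m+1}$ is a $p$-adic integer.
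\end{enumerate}
The number $n_m$ is defined modulo $p$. It is defined modulo $4$ if $p=2$ and $m\pm1$ are both even levels.

\subsubsection{The case $p\ne2$}

\begin{theo}\label{th:odd}
Let $p$ be odd. A table is admissible if and only if it satisfies $(0)$, $\varepsilon_m=1$ whenever $\rho_m=0$, and one of the following holds at each peak:
\[
\rho_m\ge3;\qquad \rho_m=2\ \text{ and }\ \bigl(p\nmid n_m\text{ or }\varepsilon_m=(\tfrac{-1}p)\bigr);\qquad \rho_m=1\ \text{ and }\ \varepsilon_m=(\tfrac{n_m}p).
\]
\end{theo}

\subsubsection{The case $p=2$}

We need some subsets of $\Z/8$. For $\rho\ge1$, let $Y(\rho)$ be the set of sums of $\rho$ signs $\pm1$. Thus $Y(1)=\{\pm1\}$, $Y(2)=\{0,\pm2\}$, and $Y(\rho)=\rho+2\Z/8\Z$ for $\rho\ge3$. Let $Z(0)=\{0\}$, and $Z(\rho)=\{0,4\}$ for even $\rho\ge2$. For all other integers $\rho$ these sets are empty. Let $\Pi(n)$ be $\{0\}$, $\{0,4\}$ or $\emptyset$ according as $n\equiv0\pmod4$, $n\equiv2\pmod4$ or $n$ is odd. For odd $n$, let $n^*=\pm1$ be congruent to $n$ modulo $4$.

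For $m\ge1$, with $\rho=\rho_m$ and $n=n_m$, define $X_m\subset\Z/8$ by
\[
\begin{array}{|c||c|c|c|}\hline
\theta_m&\tE&\tC&\tS\\ \hline\hline
m\text{ not a peak}&Z(\rho)&&Y(\rho)\\ \hline
m\text{ a peak}&\Pi(n)+Z(\rho-2)&Y(\rho)\cap(n+4\Z)&
\begin{array}{ll}n^*+Y(\rho-1)&(n\text{ odd})\\ \Pi(n)+Y(\rho-2)&(n\text{ even})\end{array}\\ \hline
\end{array}
\]
For a regular level put
\[
\sigma_m^\pm=\sigma_m\quad(\theta_m=\tE),\qquad \sigma_m^\pm=\sigma_m+2\beta_{m\pm1}\quad(\theta_m=\tC).
\]
A level $m\ge1$ is \emph{tied} if $m-1$ and $m+1$ are both regular, except when $m$ is a valley and $\theta_{m-1}\ne\theta_{m+1}$. For a tied level put
\[
D_m=\sigma_{m-1}-\sigma_{m+1}+
\begin{cases}0&\text{if }\theta_{m-1}=\theta_{m+1},\\
4\beta_{m+1}&\text{if }(\theta_{m-1},\theta_{m+1})=(\tC,\tE),\\
-4\beta_{m-1}&\text{if }(\theta_{m-1},\theta_{m+1})=(\tE,\tC).\end{cases}
\]

\begin{theo}\label{th:main}
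Let $p=2$. A table of any of the three kinds is admissible if and only if it satisfies $(0)$ and the following conditions:
\begin{enumerate}
\item[$(1)$] $X_m\ne\emptyset$ for all $m\ge1$;
\item[$(2)$] $\sigma_m^+\equiv\sum_{k>m}\rho_k\pmod 2$ for every regular level $m$;
\item[$(3)$] $\sigma_m^+\equiv\sigma_{m+1}^-\pmod4$ whenever $m$ and $m+1$ are regular;
\item[$(4)$] $D_m\in X_m$ for every tied level $m$.
\end{enumerate}
\end{theo}

These conditions depend only on the table. Whether $X_m$ is empty depends on $n_m$ only modulo $2$. The neighbours of a tied peak are even levels, so $n_m$ is known modulo $4$ in (4). Any $\beta_k$ appearing in (3) or in $D_m$ belongs to an even level. When $c=0$ the path has no peak, and we recover Deloup's theorems in another form.

\begin{cor}
For each prime $p$ and each kind, $Q\mapsto T(Q)$ is an isomorphism from the monoid of objects on $p$-groups onto the monoid of tables described in Theorem \ref{th:odd} or \ref{th:main}.
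\end{cor}

\subsection{The number of classes}

Let $p=2$. We call $(\omega,\theta)$ the \emph{shape} of a table. For $m\ge1$ define $\kappa_m$ by the first line that applies:
\[
\kappa_m=\begin{cases}0&\text{if }X_m=\emptyset,\\ 1&\text{if $m-1$ is singular},\\ |X_m|&\text{if $m$ is tied},\\ 2&\text{if $m$ is regular},\\ 4&\text{if $m$ is singular}.\end{cases}
\]
At a peak, $\kappa_m$ is a function of $n_m$ modulo $4$, and $\bar\kappa_m$ denotes its mean over the four classes. Elsewhere $\bar\kappa_m=\kappa_m$.

\begin{theo}\label{th:count}
Let $G$ be killed by $p^K$, with ranks $\rho_1,\dots,\rho_K$. For odd $p$, the number of isomorphism classes of objects of a given kind on $G$ is
\[
\begin{pmatrix}1&1\end{pmatrix}M(\rho_1)\cdots M(\rho_K)\begin{pmatrix}1\\0\end{pmatrix},\qquad M(\rho)=\begin{pmatrix}a&a\\ f&pa\end{pmatrix},
\]
where $(a,f)=(1,0),\ (2,p-1),\ (2,2p-1),\ (2,2p)$ for $\rho=0$, $1$, $2$, $\ge3$ respectively. For $p=2$ it is
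\[
\sum_{(\omega,\theta)}2^{\omega_K+\nu}\prod_{m=1}^K\bar\kappa_m ,
\]
where $\nu$ is the number of even valleys. The sum runs over the shapes with the given $\theta_0$ such that $\omega_m=\omega_K$ and $\theta_m=\tE$ for $m>K$.
\end{theo}

Each $\bar\kappa_m$ depends only on $\rho_m$, three consecutive types and two consecutive steps of $w$. The last sum is therefore also computed by a product of $K$ matrices of bounded size. For $c=0$, indexing rows and columns by $\tE\tE,\tE\tS,\tS\tE,\tS\tS$ gives the following.

\begin{cor}
Put $a=1$ for even $\rho$ and $a=0$ for odd $\rho$. Put $o=\min(\rho,1)$ and
\[
L(\rho)=\begin{pmatrix}|Z(\rho)|&2a&0&0\\0&0&|Y(\rho)|&4o\\a&a&0&0\\0&0&o&o\end{pmatrix},\qquad V=L(\rho_1)\cdots L(\rho_K)\begin{pmatrix}1\\0\\1\\0\end{pmatrix}.
\]
A $2$-group with ranks $\rho_1,\dots,\rho_K$ carries $V_3+V_4$ classes of linkings and $V_1+V_2$ classes of quadratic forms.
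\end{cor}

\noindent\textbf{Example.} The groups $\Z/4$, $\Z/8$ and $\Z/4\oplus\Z/2$ carry $6$, $16$ and $6$ classes of quadratic functions. The groups $\Z/16$, $\Z/8\oplus\Z/2$, $(\Z/4)^2$, $\Z/4\oplus(\Z/2)^2$ and $(\Z/2)^4$ carry $4$, $2$, $5$, $3$ and $2$ classes of linkings. There are thus $16$ linkings of order $16$, rather than the $14$ listed in entry A122555 of the OEIS.

\section{Recognizing an orthogonal summand}\label{s:summand}

\begin{theo}\label{th:summand}
Let $Q$ and $Q'$ be objects of the same kind on groups killed by $p^K$. Then $Q'$ is an orthogonal summand of $Q$ if and only if $T(Q)=T(Q')+T''$ for some admissible table $T''$. Given the two tables, this can be decided in time polynomial in $K$, $p$ and the logarithms of the ranks.
\end{theo}

The first assertion follows from Proposition \ref{p:complete} and the additivity of tables. The second is proved in \S\ref{ss:algo}. For comparison, the test of \cite[Th.~4]{De} for unpointed linkings runs over $9^j$ tables, where $j$ is the number of singular levels $m\ge1$ of $Q'$.

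\section{Quadratic functions modulo an integer}\label{s:mod}

Let $d\ge1$. Put $d_0=d$ if $d$ is odd and $d_0=d/2$ if $d$ is even. For a quadratic function $q$ and $z\in G$, put
\[
q^z=q-d\,b(z,\cdot),\qquad \Delta(z)=d\,q(z)-\tbinom{d+1}2b(z,z)\in\Q/d_0\Z .
\]
We say that $q'$ is \emph{$d$-equivalent} to $q$ if $q'\cong q^z$ for some $z$. We take $0$-equivalence to mean isomorphism. Everything again splits over the primes. Fix $p$ and let $v$ be the $p$-adic valuation of $2d$.

An \emph{open table} is defined like a table of kind $\tC$, except that $\omega_m=m-v$ for large $m$. It is called admissible if it satisfies the conditions of Theorem \ref{th:odd} or \ref{th:main}. Its \emph{translate} $T[t]$ by $t\in\Q_p$ is obtained by
\[
\beta_m\mapsto\beta_m+p^{w_m}t\quad\text{at all levels},\qquad \sigma_m\mapsto\sigma_m-2^{w_m}t\quad\text{at characteristic levels}.
\]
Let $O_v$ be the open table with $\omega_m=\max(0,m-v)$, with trivial columns for $m\ge1$, and with $\beta_0=0$ and $\varepsilon_0=1$ or $\sigma_0=0$. Put $T_d(q)=T(q)+O_v$.

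\begin{theo}\label{th:mod}
Let $q,q'$ be quadratic functions on $p$-groups $G,G'$.
\begin{enumerate}
\item[$(a)$] For $t\in\Q_p$, we have $T_d(q)=T_d(q')[t]$ if and only if there is $z\in G$ with $q'\cong q^z$ and $t\equiv8\Delta(z)\pmod{8d_0\Z_p}$.
\item[$(b)$] The map $T_d$ induces a bijection from $d$-equivalence classes onto translation classes of admissible open tables.
\end{enumerate}
\end{theo}

The stabilizer of an open table can be read off from its shape. For $p=2$, let $\delta_m=0$, $1$ or $3$ according as $m$ is singular, even or characteristic. For odd $p$ let $\delta_m=0$. By the definition of translation,
\begin{equation}\label{e:stab}
T[t]=T\iff t\in p^{e_p}\Z_p,\qquad\text{where}\quad e_p=\max_{m\ge0}\,(\delta_m-w_m).
\end{equation}

\section{Some applications}\label{s:app}

Call a \emph{datum} a triple $(n,d,(T_p)_p)$ as follows. The integers $n,d$ are nonnegative, and $d=0$ if $n=0$. If $d=0$, each $T_p$ is an admissible table of kind $\tC$. If $d>0$, each $T_p$ is a translation class of admissible open tables. For almost all $p$, $T_p$ comes from the zero group. By Theorems \ref{th:odd}, \ref{th:main} and \ref{th:mod}, a datum is the same as such a pair $(n,d)$ together with a $d$-equivalence class of quadratic functions.

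\subsection{Complex spin structures on $3$-manifolds}

A closed connected oriented $\mathrm{Spin}^c$ $3$-manifold $M$ carries a function $\phi$ on $H_2(M;\Q/\Z)$ refining its linking pairing. On a fixed $M$, this function determines the $\mathrm{Spin}^c$ structure. Two such manifolds are $Y^c$-equivalent if and only if their functions correspond under the dual of an isomorphism of first homology groups \cite[Th.~1 and 2]{DM2}.

\begin{prop}
The $Y^c$-equivalence classes of closed connected oriented $\mathrm{Spin}^c$ $3$-manifolds correspond bijectively to data. Here $n=b_1(M)$, and $2d$ is the divisibility of the Chern class modulo torsion.
\end{prop}

\begin{proof}
Split $H_2(M;\Q/\Z)$ as $(\Q/\Z)^n\oplus G$ with $G$ finite. On the first factor $\phi$ is linear and is given by an integer vector of divisibility $d$. On $G$ it is a quadratic function $q$. Changing the splitting replaces $q$ by an arbitrary $q^z$. Hence the datum is a complete invariant.

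Every linking is presented by a nonsingular integral symmetric matrix \cite[Th.~6]{Wa}, so surgery realizes it on a rational homology sphere. The $|G|$ $\mathrm{Spin}^c$ structures of this manifold give all $|G|$ quadratic functions over its linking. Connected sum with copies of $S^1\times S^2$ then realizes any $n$ and $d$.
\end{proof}

\subsection{Two-connected $7$-manifolds}

We recall the results of Crowley \cite{Cr} and Crowley and Nordstr\"om \cite[Th.~1.2, 1.3 and 1.5]{CN}. Let $M$ be a closed smooth oriented $2$-connected $7$-manifold, with spin characteristic class $p_M\in2H^4(M)$. Let $2d$ be the divisibility of $p_M$ modulo torsion, and let $G=\mathrm{Tors}\,H^4(M)$.

If $d=0$, then $M$ has a quadratic function on $G$ with defect $p_M$. If $d>0$, each $k\in H^4(M)$ with $p_M-2dk\in G$ gives a quadratic function $q_k$ on $G$ with defect $p_M-2dk$. It also gives a generalized Eells--Kuiper invariant $\mathrm{EK}(k)\in\Q/\gcd(d_0,28)\Z$. For $z\in G$,
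\[
q_{k+z}=(q_k)^z,\qquad \mathrm{EK}(k+z)-\mathrm{EK}(k)=\Delta(z),
\]
with $\Delta$ computed from $q_k$. All such systems of quadratic functions occur. An isomorphism of the groups $H^4$ is induced by an orientation-preserving homeomorphism if and only if it respects $p_M$ and the quadratic functions. For $d>0$, it is induced by a diffeomorphism if and only if it also respects $\mathrm{EK}$. Connected sum with $\Sigma\in\Theta_7\cong\Z/28$ adds the class of $\Sigma$ to $\mathrm{EK}$.

The \emph{inertia group} $I(M)$ consists of those $\Sigma$ for which $M\#\Sigma$ is orientedly diffeomorphic to $M$. It is trivial when $d=0$.

\begin{theo}\label{th:inertia}
The oriented homeomorphism types of closed smooth $2$-connected $7$-manifolds correspond bijectively to data, with $n$ the rank of $H^4(M)$. If $d>0$, then
\[
I(M)=\frac R8\,\Theta_7,\qquad R=\prod_p p^{e_p},
\]
where $e_p=\max_m(\delta_m-w_m)$ is computed from the open table $T_p$ of $M$.
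\end{theo}

\begin{proof}
The case $d=0$ is immediate, so let $d>0$. The class $k$ is primitive modulo torsion, so $H^4(M)=G\oplus\Z k\oplus\Z^{n-1}$. Let $(M',k')$ have the same $n$ and $d$, and let $z'\in G'$. An isomorphism $q_k\cong q_{k'+z'}$ extends to an isomorphism of the groups $H^4$ sending $k$ to $k'+z'$. Since it matches the defects, the extension respects the characteristic classes, and hence all the quadratic functions. Conversely, an isomorphism respecting these structures sends $k$ to some $k'+z'$ and restricts to an isomorphism $q_k\cong q_{k'+z'}$. This proves the first assertion.

Now take $M'=M$. We find that $\Sigma\in I(M)$ if and only if its class is congruent modulo $\gcd(d_0,28)$ to $\Delta(z)$ for some $z$ with $(q_k)^z\cong q_k$. Apply Theorem \ref{th:mod}$(a)$ and \eqref{e:stab} at each prime. They show that $R/8$ divides $d_0$ and that these values $\Delta(z)$ form the subgroup $\frac R8\Z/d_0\Z$. The formula follows.
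\end{proof}

Theorem \ref{th:count} thus counts the homeomorphism types of $2$-connected rational homology $7$-spheres with given $H^4$.

\section{Proofs of Theorems \ref{th:odd}--\ref{th:mod}}\label{s:proofs}

\subsection{Preliminary results}

A \emph{model} consists of a sequence $\omega$ as in a table, unimodular $\Z_p$-lattices $U_k$ ($k\ge1$, almost all zero), and vectors $u_k\in U_k$. We require $u_k$ to be primitive if $k$ is a peak, and zero otherwise. A model defines
\[
G=\bigoplus_k U_k/p^kU_k,\qquad b(x,y)=\sum_k\frac{x_k\cdot y_k}{p^k},\qquad c=\sum_kp^{k-\omega_k}u_k .
\]
For $p=2$ it also defines the form $q^\circ(x)=\sum_k x_k\cdot x_k/2^{k+1}$, and hence an object of kind $\tE$. If $\omega_1=0$, it defines the quadratic function $q^\circ+b(\frac c2,\cdot)$, where $\frac c2=\sum_k2^{k-\omega_k-1}u_k$. The next lemma is a finite analogue of James's decomposition of a vector \cite{Ja}.

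\begin{lem}\label{l:model}
Every object has a model. In a model, the order of $c$ in $G/p^mG$ is $p^{\omega_m}$.
\end{lem}

\begin{proof}
Among the orthogonal decompositions $G=\bigoplus G_k$ into free $\Z/p^k$-modules \cite{Wa}, choose one in which $c$ has the fewest nonzero components. Write each nonzero component as $c_k=p^{v_k}u_k$ with $u_k$ primitive. Its order is $p^{o_k}$, where $o_k=k-v_k$.

Suppose that $v_l\ge v_k$ and $o_l\le o_k$ for some $l\ne k$. Then there is a homomorphism $f\colon G_k\to G_l$ with $f(c_k)=c_l$. We have $p^{k-1}b(fx,fx')=0$ for all $x,x'$. This is clear if $l<k$, and for $l>k$ it follows from $f(G_k)\subset G_l[p^k]\subset pG_l$. So the graph of $f$ is nondegenerate. Replace $G_k$ by this graph and $G_l$ by its orthogonal complement in $G_k\oplus G_l$. This removes a nonzero component of $c$, a contradiction.

Hence $v_k$ and $o_k$ both increase strictly with $k$. The order of $c$ in $G/p^mG$ is $p$ to the power
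\[
\max_k\ \min\bigl(o_k,\max(0,m-v_k)\bigr).
\]
The peaks of this sequence are exactly the $k$ with $c_k\ne0$, and its value there is $o_k$. Conversely, any sequence $\omega$ is recovered from its peaks by this formula.

It remains to lift each $G_k$ to a lattice, which we do by lifting a Gram matrix. If $p=2$ and a form $q^\circ$ is given, choose the diagonal entries $a_{ii}$ so that $q^\circ$ takes the value $a_{ii}/2^{k+1}$ on the $i$th basis vector. For a quadratic function $q$, all $v_k$ are at least $1$, and we apply this to the form $q^\circ=q-b(\frac c2,\cdot)$.
\end{proof}

Let $U$ be a unimodular $\Z_2$-lattice. It is a sum of lines $\langle a\rangle$ if it is odd, and a sum of planes with Gram matrix $\left(\begin{smallmatrix}2\alpha&1\\1&2\alpha'\end{smallmatrix}\right)$ if it is even. For $l\ge1$, the classical Gauss sum $\sum_{x\in U/2^lU}\e(x\cdot x/2^{l+1})$ is nonzero. Its argument is an additive invariant $\xi(U)\in\Z/8$ for odd $l$, and an additive invariant $\eta(U)\in\Z/8$ for even $l$. Their values are
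\begin{equation}\label{e:xieta}
(\xi,\eta)=(a^*,a)\ \text{ on a line},\qquad(\xi,\eta)=(4\alpha\alpha',0)\ \text{ on a plane}.
\end{equation}
See \cite{KK,MM}. In particular, $\xi\equiv\eta\pmod4$ and $\xi\equiv\operatorname{rank}U\pmod2$.

We give a pair $(U,u)$ the type $\tE$ if $U$ is even. We give it the type $\tC$ if $U$ is odd and $u\cdot x\equiv x\cdot x\pmod2$ for all $x$. Otherwise it has type $\tS$.

\begin{lem}\label{l:local}
Fix a rank $\rho$ and a type. Require either that $u=0$, or that $u$ be primitive with a given norm $n\in\Z_2$. Let $X$ be the corresponding set $X_m$, taken from the second row of its definition when $u$ is primitive. The pairs $(\xi,\eta)$ that occur are exactly those with $\xi\in X$ and
\[
\eta=0\quad(\text{type }\tE),\qquad \eta\equiv n\bmod8\quad(\text{type }\tC),\qquad\eta\equiv\xi\bmod4\quad(\text{type }\tS).
\]
\end{lem}

\begin{proof}
For $u=0$ this follows from \eqref{e:xieta}, since replacing $\langle a\rangle$ by $\langle a+4\rangle$ changes $\eta$ and not $\xi$. Now let $u$ be primitive.

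In type $\tC$, diagonalize $U$. The coordinates of $u$ are odd, so $n\equiv\eta\pmod8$, and $\xi\in Y(\rho)\cap(n+4\Z)$. Conversely, given $\xi$ in this set, choose units $a_i$ with $\sum a_i^*=\xi$. Change $a_1$ by a multiple of $4$ so that $\sum a_i=n$, and take $u=(1,\dots,1)$.

In type $\tS$ with $n$ odd, the pairs are exactly those of the form $U=\Z_2u\oplus U'$ with $U'$ odd.

In type $\tE$, and in type $\tS$ with $n$ even, there is a vector $u'$ of even norm $n'$ with $u\cdot u'=1$. In type $\tS$ this holds because the linear forms $u\cdot x$ and $x\cdot x$ modulo $2$ are nonzero and distinct. The plane spanned by $u$ and $u'$ has $(\xi,\eta)=(nn',0)$, and $nn'$ ranges over $\Pi(n)$ as $n'$ varies. Its complement is an arbitrary even lattice in type $\tE$, and an arbitrary odd lattice in type $\tS$. In each case the assertion now follows from the case $u=0$.
\end{proof}

We shall use three evident properties of a nonempty $X$. Its elements have the parity of $\rho$. In type $\tE$, $0\in X\subset\{0,4\}$. In type $\tS$, $X$ meets both classes modulo $4$ of that parity.

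In a model, put $n_k=u_k\cdot u_k$ and $B_m=\sum_{k>m}p^{w_m-w_k}n_k$. Equivalently, $B_m=0$ for large $m$ and
\begin{equation}\label{e:B}
B_{m-1}=pB_m\ \text{ if }w_{m-1}>w_m,\qquad pB_{m-1}=B_m+n_m\ \text{ if }w_{m-1}<w_m .
\end{equation}
For $p=2$, write $\xi_k,\eta_k$ for the invariants of $U_k$. Define $\tau_m,\bar\tau_m\in\Z/8$, zero for large $m$, by
\begin{equation}\label{e:tau}
\tau_{m-1}=\xi_m+\bar\tau_m,\qquad\bar\tau_{m-1}=\eta_m+\tau_m .
\end{equation}
Thus $\tau_m=\xi_{m+1}+\eta_{m+2}+\xi_{m+3}+\cdots$. With $R_m=\sum_{k>m}\rho_k$, we have
\begin{equation}\label{e:cong}
\tau_m\equiv\bar\tau_m\pmod4,\qquad\tau_m\equiv R_m\pmod2 .
\end{equation}

\begin{lem}\label{l:inv}
In a model, $\beta_m$ is the class of $B_m$. For $p=2$ and $m\ge1$, $\theta_m$ is the type of $(U_m,u_m)$. For all $m\ge0$, $\sigma_m=\tau_m$ at an even level and $\sigma_m=\tau_m-B_m$ at a characteristic level.

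Moreover, for $m\ge1$ the sum $g_m(s)$ vanishes except in the following two cases, where its modulus is $(|G|\,|G[2^m]|)^{1/2}$:
\begin{itemize}
\item $\theta_m=\tE$ and $s=2^{\omega_m}a$ with $a\in\Z_2$; then $\arg g_m(s)=\sigma_m-4a^2\beta_m$;
\item $\theta_m=\tC$ and $s=2^{\omega_m-1}a$ with $a\in\Z_2^\times$; then $\arg g_m(s)=\sigma_m-(a^2-1)\beta_m$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $y=\sum_{k>m}p^{\omega_m-m+k-\omega_k}u_k$. This gives $p^mb(y,y)=B_m$ and, for $p=2$, $q_m(y)=B_m/2$. Here we set $q_0=q^\circ$.

Let $p=2$ and $m\ge1$. The function $q_m(x)+s\,b(c,x)$ is linear on the radical $G[2^m]$ of $2^mb$. Its Gauss sum is nonzero exactly when it vanishes there, and then has the stated modulus. On $G[2^m]$ we have $q_m(x)=x_m\cdot x_m/2$. So the level $m$ is even if and only if $U_m$ is even. The Gauss sum of $q_m$ on $\bigoplus_{k>m}G_k$ has argument $\tau_m$.

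If $U_m$ is even, then $g_m(s)\ne0$ if and only if $sc\in2^mG$, that is, $s=2^{\omega_m}a$. Completing the square gives $g_m(s)=g_m(0)\,\e(-a^2q_m(y))$.

If $U_m$ is odd, then $g_m(s)\ne0$ forces $sc$ to have order $2$ in $G/2^mG$. So $s=2^{\omega_m-1}a$ with $a$ a unit. On $G_m$ the function is then $(x\cdot x+a\,u_m\cdot x)/2$, so $(U_m,u_m)$ must have type $\tC$, and $m$ is a peak. Suppose this is so. The function then vanishes on $G_k$ for $k\le m$. The exponents of $2$ in the expression for $y$ are positive, and lowering them by one gives $y'$ with $q_m(y')=B_m/8$. On $\bigoplus_{k>m}G_k$ the function equals $q_m(x+ay')-q_m(ay')$. Hence $\arg g_m(s)=\tau_m-a^2B_m$, which is the stated value. Note that $8$ divides $a^2-1$.

The same computation, with $y'=c/2$ in kind $\tC$, gives $\sigma_0$.
\end{proof}

Gauss sums are multiplicative under orthogonal sum. In a sum one may take $y=p^{\omega_m-\omega_m'}y'+p^{\omega_m-\omega_m''}y''$. Lemma \ref{l:inv} therefore gives $T(Q'\oplus Q'')=T(Q')+T(Q'')$.

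\subsection{Proof of Proposition \ref{p:complete}}\label{ss:complete}

We use the classical method of counting solutions of congruences by Gauss sums. For a symmetric matrix $A\in M_N(\Z_p)$ with diagonal in $2\Z_p$, and for $s\in\Z_p^N$, put
\[
S(A,s)=\sum_{x\in G^N}\e\Bigl(\sum_i\tfrac{A_{ii}}2b(x_i,x_i)+\sum_{i<j}A_{ij}b(x_i,x_j)+\sum_is_ib(c,x_i)\Bigr).
\]
We claim that the table determines $S(A,s)$. Adding a high power of $p$ to the diagonal, we may assume $\det A\ne0$. The sum is invariant under change of basis and multiplicative on block sums. So it suffices to treat the blocks of a Jordan splitting of $A$.

Let $p$ be odd and $A=(2p^ma)$ with $a$ a unit. The sum vanishes unless $s=p^{\omega_m}s'$ with $s'\in\Z_p$. It then equals $\e(-s'^2\beta_m/4a)\,S(A,0)$, and $S(A,0)$ is a product of classical Gauss sums determined by the $\rho_k$ and $\varepsilon_k$.

Let $p=2$ and $A=(2^ma)$ with $m\ge1$ and $a$ a unit. The sum is the image of $g_m(s/a)$ under the Galois automorphism $\zeta\mapsto\zeta^a$, and Lemma \ref{l:inv} applies.

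Let $p=2$ and $A=2^mP$, with $m\ge0$ and $P$ an even unimodular plane. The quadratic part vanishes on the radical $G[2^m]^2$. So the sum is zero unless $s=2^{\omega_m}s'$ with $s'\in\Z_2^2$. It then equals $\e(-\frac12\,{}^ts'P^{-1}s'\,\beta_m)\,S(A,0)$, where the coefficient of $\beta_m$ lies in $\Z_2$. The argument of $S(A,0)$ is the sum of the $\xi(P\otimes U_k)$ over those $k>m$ with $k-m$ odd. By \eqref{e:xieta}, an even lattice has $\xi=0$ or $4$ according as its determinant is $\pm1$ or $\pm3$ modulo $8$. Since $\det(P\otimes U_k)=(\det P)^{\rho_k}(\det U_k)^2$, the sum $S(A,0)$ depends only on $A$ and the ranks. This proves the claim.

Let two objects have the same table, and let $x'_1,\dots,x'_N$ generate $G'$. By Fourier inversion, the sums $S(A,s)$ determine the number of tuples with prescribed values of $b(x_i,x_j)$ and $b(c,x_i)$. So there are $x_i\in G$ with $b(x_i,x_j)=b'(x_i',x_j')$ and $b(c,x_i)=b'(c',x'_i)$. As $b'$ is nondegenerate, $x_i\mapsto x_i'$ defines a homomorphism from a subgroup of $G$ onto $G'$. As $|G|=|G'|$, it is an isomorphism $(G,b,c)\cong(G',b',c')$.

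This settles kind $\tS$ and all odd primes. In the other cases we argue as in \cite{DM1}. Identify the two triples, so that $q'=q+b(z,\cdot)$ with $2z=0$. The Gauss sum of $q'$ is $\e(-q(z))$ times that of $q$, so $q(z)=0$. Put $f(x)=x$ if $b(z,x)=0$, and $f(x)=x+z$ otherwise. Then $f$ is a homomorphism and $q\circ f=q'$. It preserves $b$, so it is bijective. In kind $\tE$, equality of the $\beta_0$ gives $b(z,c)=0$, so $f(c)=c$. \qed

\subsection{Proof of Theorems \ref{th:odd} and \ref{th:main}}

\textbf{Necessity.} Take a model. Condition (0) follows from \eqref{e:B}, and the $n_m$ of the table is the class of $u_m\cdot u_m$. For odd $p$, the condition at a peak says exactly that the quadratic space $U_m/pU_m$ has a nonzero vector of norm $n_m$.

Let $p=2$, and compute $\sigma^\pm_m$ using $B_{m\pm1}$ in place of $\beta_{m\pm1}$. At a characteristic level $B_m=2B_{m+1}$. If moreover $m\ge1$, then $2B_{m-1}=B_m+n_m$ and $\eta_m=n_m$. So Lemma \ref{l:inv} and \eqref{e:tau} give
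\begin{equation}\label{e:pm}
\tau_m=\sigma_m^+\ \text{ if $m$ is regular},\qquad\bar\tau_m=\sigma_{m+1}^-\ \text{ if $m+1$ is regular}.
\end{equation}
Conditions (2) and (3) now follow from \eqref{e:cong}. Put $\chi_k=1$ if $\theta_k=\tC$ and $\chi_k=0$ if $\theta_k=\tE$. When $m\pm1$ are both regular,
\begin{equation}\label{e:D}
\sigma^+_{m-1}-\sigma^-_{m+1}=\sigma_{m-1}-\sigma_{m+1}+2(\chi_{m-1}-\chi_{m+1})B_m .
\end{equation}
If $m$ is tied, this equals $D_m$. Indeed, when the two types differ, $m$ is neither a peak nor a valley, and $B_m$ is twice the value of $B$ at its even neighbour. By \eqref{e:tau} and \eqref{e:pm}, the left side of \eqref{e:D} is $\xi_m$. Lemma \ref{l:local} gives (1) and (4).

\medskip\noindent\textbf{Sufficiency.} Take a table satisfying the conditions. Choose a lift $B_h\in\Q_p$ of $\beta_h$ at each valley. Put $B_m=0$ from the last peak on, and everywhere if there is no peak. Extend $B$ to all levels by \eqref{e:B}, with $n_m=0$ away from the peaks. At a peak, \eqref{e:B} defines $n_m$. By (0), each $B_m$ lifts $\beta_m$ and each $n_m$ lies in $\Z_p$.

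For odd $p$, choose $U_m$ with invariants $(\rho_m,\varepsilon_m)$. At a peak there is a nonzero vector of norm $n_m$ modulo $p$. By Hensel's lemma it lifts to a primitive vector $u_m$ of norm exactly $n_m$. This model has the required table.

Let $p=2$, and compute $\sigma^\pm$ and $X_m$ from the lifts. At a regular level $m\ge1$, the difference $\sigma_m^--\sigma_m^+$ is $0$ in type $\tE$ and $n_m$ in type $\tC$. By (1) it has the parity of $\rho_m$. So (2) also gives $\sigma^-_m\equiv R_{m-1}\pmod2$.

\smallskip\noindent\emph{Step 1: choice of the lifts.} We arrange that
\begin{equation}\label{e:all}
\sigma^+_{m-1}-\sigma^-_{m+1}\in X_m\quad\text{whenever $m-1$ and $m+1$ are regular}.
\end{equation}
For a tied level this is (4), whatever the lifts. Otherwise $m$ is a valley and $\chi_{m-1}\ne\chi_{m+1}$. By \eqref{e:D}, the left side then depends on the lift $B_m$ and on no other lift, and $X_m$ depends on none.

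If $m$ is an even level, the left side is divisible by $4$, by (3). Changing $B_m$ by $2$ changes it by $4$, so we can make it $0\in X_m$. If $m$ is singular, the left side has the parity of $\rho_m$. Changing $B_m$ by $1$ changes it by $\pm2$, so we can make it any element of $X_m$. We now keep the lifts fixed.

\smallskip\noindent\emph{Step 2: classes modulo $4$.} For $m\ge0$ choose $\gamma_m\in\Z/4$ with the parity of $R_m$. We require $\gamma_m\equiv\sigma_m^+$ if $m$ is regular, and $\gamma_m\equiv\sigma^-_{m+1}$ if $m+1$ is regular. This is possible by (2) and (3).

For each $m\ge1$, the class $\gamma_{m-1}-\gamma_m$ meets $X_m$. Indeed it is $0$ in type $\tE$, it is $n_m$ in type $\tC$, and it has the parity of $\rho_m$ in type $\tS$.

\smallskip\noindent\emph{Step 3: classes modulo $8$.} We choose lifts $\tau_m,\bar\tau_m\in\Z/8$ of $\gamma_m$ that satisfy \eqref{e:pm} and
\[
\xi_m:=\tau_{m-1}-\bar\tau_m\in X_m\qquad(m\ge1).
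\]
Each unknown occurs in at most one of these last requirements, so they can be met one at a time. If \eqref{e:pm} prescribes both $\tau_{m-1}$ and $\bar\tau_m$, the requirement is \eqref{e:all}. Otherwise one of the two is free, and Step 2 provides a suitable value.

\smallskip\noindent\emph{Step 4: the model.} Put $\eta_m=\bar\tau_{m-1}-\tau_m$. Then $\eta_m\equiv\xi_m\pmod4$. By \eqref{e:pm}, $\eta_m=0$ in type $\tE$ and $\eta_m=n_m$ in type $\tC$. Lemma \ref{l:local} supplies a pair $(U_m,u_m)$ with rank $\rho_m$, type $\theta_m$, norm $n_m$ and invariants $(\xi_m,\eta_m)$, with $u_m$ primitive at the peaks and zero elsewhere.

The sequences $B,\tau,\bar\tau$ vanish for large $m$ and satisfy \eqref{e:B} and \eqref{e:tau}. They are therefore the sequences attached to this model. By Lemma \ref{l:inv} and \eqref{e:pm}, the model has the given table. \qed

\medskip\noindent\textbf{Remark.} Fixing a rule for the choices in this proof selects one model in each isomorphism class. This gives a normal form for quadratic functions.

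\subsection{Proof of Theorem \ref{th:count}}

Fix the shape, or only $\omega$ if $p$ is odd. By (0), the $\beta_m$ are determined by their values at the valleys. We choose these in decreasing order. Let $k$ be a peak and $h$ the valley preceding it. The only constraint that (0) puts on $\beta_h$ is $p^{k-h}\beta_h-p\beta_{k+1}\in\Z_p$. This leaves $p^{k-h}$ values, or $2^{k-h+1}$ if $p=2$ and $h$ is an even level. Among these values, $n_k$ is equidistributed modulo $p$. It is equidistributed modulo $4$ if $p=2$ and $k$ is tied. The lengths $k-h$ add up to $\omega_K$.

Let $p$ be odd. A peak allows $f$ pairs $(\varepsilon_k,\,n_k\bmod p)$, each obtained from $p^{k-h-1}$ values of $\beta_h$. Any other level allows $a$ values of $\varepsilon_m$. Index the rows of $M(\rho_m)$ by the step entering $m$ and the columns by the step leaving it, in the order down, up. Summing over all paths gives the first formula.

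Let $p=2$, and fix $\beta$ satisfying (0) and (1). We choose the $\sigma_m$ in decreasing order. If $m-1$ is singular, there is nothing to choose at that level. Otherwise $\sigma_{m-1}$ must satisfy (2) at $m-1$, then (3) if $m$ is regular, and (4) if $m$ is tied.

Given the conditions at higher levels, (3) implies (2). Also (4) implies the other two, by \eqref{e:D} and the description of $X_m$ modulo $2$ and $4$. The number of choices is therefore $|X_m|$ if $m$ is tied. Otherwise it is $2$ if $m$ is regular and $4$ if $m$ is singular. In all cases it is $\kappa_m$, and $\kappa_m=1$ for $m>K$. Summing over $\beta$ gives the second formula. \qed

\subsection{Proof of Theorem \ref{th:summand}}\label{ss:algo}

We search for a model of the complement. Its ranks $\rho_m-\rho_m'$ are known, and we choose its levels in the order $K,K-1,\dots,1$. Below, $\omega'',w'',B,\tau,\bar\tau$ refer to this model and $w$ refers to $Q$.

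Let $p=2$. Once the levels above $m$ are chosen, the rest of the search depends only on the \emph{state} $(\omega''_m,\omega''_{m+1},\tau_m,\bar\tau_m)$, which takes $O(K)$ values, and on $N_m=2^{-w''_m}B_m$. At level $m$ we choose $\omega''_{m-1}$, a type, a pair $(\xi_m,\eta_m)$ and, at a peak, a norm $n_m$. By Lemma \ref{l:local}, the permitted norms form a union of classes modulo $8$. We then have $N_{m-1}=N_m+2^{-w''_m}n_m$.

The complement contributes $2^{w_m}N_m$ to the entry $\beta_m$ of the sum. To $\sigma_m$ it contributes $\tau_m$ if $m$ is even in the sum, and $\tau_m-2^{w_m}N_m$ if $m$ is characteristic in the sum. So the equation in column $m$ has two parts. One is a condition on the state and the type. The other confines $N_m$ to a $2$-adic ball, possibly empty, that depends only on $m$ and $\tau_m$.

Let $\mathcal Z$ consist of $0$ and one centre for each of these $O(K)$ balls. Consider the $O(K^2)$ balls
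\[
z+2^a(j+8\Z_2),\qquad z\in\mathcal Z,\quad|a|\le K+3,\quad 0\le j<8 .
\]
This family contains the constraint balls. It is stable under nonempty intersection, and under adding $2^{a'}(j'+8\Z_2)$ with $|a'|\le K$. We may start from $N_K\in2^{K+3}\Z_2$ rather than $N_K=0$, since no constraint is finer than that ball.

For each state we can thus maintain the set of reachable $N_m$ as a list of $O(K^2)$ balls. A complement exists if and only if some state with $\omega''_0=0$ survives column $0$.

For odd $p$ the argument is the same. We replace $8$ by $p$, omit $\tau$ and $\bar\tau$, and take the permitted norms from Theorem \ref{th:odd} with $\varepsilon''_m=\varepsilon_m\varepsilon'_m$. \qed

\subsection{Proof of Theorem \ref{th:mod}}

Throughout, $K$ is large in terms of $d$, the exponents of the groups, and the denominators of the numbers $t$ involved. Let $H_K(t)$ be the quadratic function on $(\Z/p^K)^2$ given by
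\[
(x,y)\longmapsto\frac{xy+dy}{p^K}+\frac{t}{8d}\,x .
\]
Its defect is $2d\,(1,\,p^Kt/8d^2)$. It has a model with a single peak at $K$, in which $U_K$ is hyperbolic and $B_m=p^{w_m}t$ for $m<K$. By Lemma \ref{l:inv}, its table agrees with $O_v[t]$ below level $K$. Its other columns do not depend on $t$. Proposition \ref{p:complete} and \eqref{e:stab} give
\begin{equation}\label{e:H}
H_K(t)\cong H_K(t')\iff t\equiv t'\pmod{8d_0\Z_p}.
\end{equation}
By additivity, the table of $q\oplus H_K(t)$ agrees with $T_d(q)[t]$ below level $K$, and its other columns depend on neither $q$ nor $t$. Therefore every $T_d(q)[t]$ is admissible, and
\begin{equation}\label{e:st}
T_d(q)=T_d(q')[t]\iff q\oplus H_K(0)\cong q'\oplus H_K(t).
\end{equation}

\begin{lem}\label{l:embed}
Let $|G'|=|G|$. Every embedding of $q'$ in $q\oplus H_K(0)$ determines an element $z\in G$ such that $q'\cong q^z$ and the orthogonal complement of the image is isomorphic to $H_K(t)$, with $t\equiv8\Delta(z)\pmod{8d_0\Z_p}$. Every $z\in G$ arises in this way from an embedding of $q^z$.
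\end{lem}

\begin{proof}
Write the embedding as $(\psi,x,y)$. The homomorphisms $x$ and $y$ take values of bounded order, so products of two of their values vanish modulo $p^K$. Hence $\psi$ preserves the linkings and is bijective. Define $z,z'\in G$ by $y/p^K=-b(z,\psi\,\cdot)$ and $x/p^K=-b(z',\psi\,\cdot)$. Then $q'=q^z\circ\psi$. Conversely, $g\mapsto(g,0,-p^Kb(z,g))$ embeds $q^z$.

Choose $\lambda,\lambda',\lambda''\in\Q_p$ such that $-2\lambda$, $-2\lambda'$ and $-\lambda''$ lift $b(z,z)$, $b(z',z')$ and $b(z,z')$ respectively. Their denominators are bounded independently of $K$. The vectors
\[
E=(z,\,1,\,p^K\lambda),\qquad F=(z',\,p^K\lambda',\,1+p^K\lambda'')
\]
are orthogonal to the image. They satisfy $b(E,E)=b(F,F)=0$ and $b(E,F)=p^{-K}$, so they form a basis of the complement.

The quadratic function is linear on each of the two lines they span. Its value on $E$ is $q(z)+(d+1)\lambda$. Its value on $F$ is $d/p^K$ plus an element of bounded order. It can therefore be written $du/p^K$, where $u\equiv1$ modulo a power of $p$ that grows with $K$. In the basis $(uE,u^{-1}F)$ the complement is $H_K(t)$, where $t/8d$ lifts $q(z)+(d+1)\lambda$. Thus $t\equiv8\Delta(z)$.
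\end{proof}

Part $(a)$ follows from Lemma \ref{l:embed}, \eqref{e:H} and \eqref{e:st}. It shows that the map in $(b)$ is well defined and injective.

For surjectivity, let $T$ be an admissible open table. Replace its columns $m\ge K$ by those of $H_K(0)$. The result satisfies the conditions of Theorem \ref{th:odd} or \ref{th:main}, so it has a model. The lattice $U_K$ is a hyperbolic plane: for $p=2$ it is even of rank $2$ with $\xi_K=D_K=0$, and for odd $p$ it has $\varepsilon_K=(\frac{-1}p)$. In a suitable hyperbolic basis, the first coordinate of the primitive vector $u_K$ is $2d/p^v$.

The model is therefore $q\oplus H_K(t)$ for some $q$, with $t=p^{-w_h}B_h$, where $h$ is the last valley of $T$. The group of $q$ and the denominator of $t$ are bounded in terms of $T$ alone. So for large $K$ the tables $T$ and $T_d(q)[t]$ agree below level $K$. From level $K$ on, both have trivial columns and $\omega_m=m-v$. Hence $T=T_d(q)[t]$. \qed

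\section{Some questions}\label{s:questions}

\noindent\textbf{Question 1} [Growth]. Theorem \ref{th:count} counts the classes on each group. Does the generating function of the number of classes of order $2^n$ have a product expansion, and what are its asymptotics?

\medskip\noindent\textbf{Question 2} [Connected summands]. Theorem \ref{th:summand} concerns the case $d=0$. Is there an equally efficient test for connected summands of $2$-connected $7$-manifolds whose spin characteristic class has infinite order?

\medskip\noindent\textbf{Question 3} [Other rings]. Lemma \ref{l:model} has an evident analogue for linkings over any complete discrete valuation ring, whereas Lemma \ref{l:local} is specific to $\Z_2$. Are the admissibility conditions still local over the integers of a ramified extension of $\Q_2$?

\end{document}
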